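\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{{\bf p}}
\newcommand{\pf}{\medskip\centerline{\bf Proof:}\medskip\noindent}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Second order quasilinear PDEs in three dimensions:\\
a five-phase integrability test and the complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider equations $f_{ij}u_{x_ix_j}=0$ in three independent variables, where $f_{ij}$ is a
non-degenerate matrix depending on the first order derivatives of $u$. Burovskiy, Ferapontov and
Tsarev showed that the equations of this type which are integrable by hydrodynamic reductions form a
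$20$-dimensional moduli space. We strengthen their theorem in two directions. First, integrability
follows from the existence of a single five-phase reduction, whereas four phases are not enough.
Second, we classify all integrable equations up to complex projective equivalence. Those which are
not linearly degenerate correspond bijectively to pairs $(\A,\ell)$, where $\A$ is a
six-dimensional algebra with one generator and $\ell$ is a linear functional on $\A$ with
$\ell(1)=-2$. They fall into $48$ families, of which the Odesskii--Sokolov family is the generic one.
The projective symmetries of an equation are the automorphisms of its pair, and the pair can be read
off from the coefficients and their first derivatives at one point. No computer algebra is used.
\end{abstract}

\section{Introduction}

This paper is concerned with the equations
\begin{equation}
f_{11}u_{xx}+f_{22}u_{yy}+f_{33}u_{tt}+2f_{12}u_{xy}+2f_{13}u_{xt}+2f_{23}u_{yt}=0,
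\label{u}
\end{equation}
where the $f_{ij}$ are functions of $\p=(p^1,p^2,p^3)=(u_x,u_y,u_t)$ and $\det f_{ij}\ne0$. The class
contains the dispersionless Kadomtsev--Petviashvili (dKP) equation and the Boyer--Finley equation,
$$
u_{xt}-u_xu_{xx}-u_{yy}=0, \qquad u_{xy}-e^{u_t}u_{tt}=0.
$$
Linear changes of $x,y,t,u$ act on $\p$ by projective transformations, under which
$f=f_{ij}dp^idp^j$ behaves as a conformal structure \cite[Sect. 3]{BFT}. We identify an equation with
this conformal structure on a domain in $P^3$.

Following \cite{FK}, an equation is called integrable if, for every $N$, it has $N$-phase hydrodynamic
reductions depending on $N$ arbitrary functions of one variable. Burovskiy, Ferapontov and Tsarev
\cite{BFT} obtained the integrability conditions for (\ref{u}) by computer algebra and deduced that the
moduli space of integrable equations has dimension $20$. Ferapontov and Kruglikov \cite{FKr} later
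interpreted these conditions in terms of Einstein--Weyl geometry. Several parts of the moduli space have
been described explicitly. Odesskii and Sokolov \cite{OS} parametrized the generic equation, which has
five essential parameters, by hypergeometric functions. Ferapontov and Moss \cite{FM} listed the linearly
degenerate integrable equations. The generic Lagrangian case was treated in \cite{FO}, and a number of
special ansatzes were solved in \cite{BFT}. These results leave open what the remaining integrable
equations are, and how to decide whether two of them are equivalent. Most of the familiar examples,
including the two above, are neither generic nor linearly degenerate.

In Sect. 2 we show that a five-phase reduction determines the second order derivatives of $f$. In
Sect. 3 we encode the first order derivatives by a binary sextic $P$ and a binary quartic $Q$. In Sect. 4
we construct an integrable model equation for every pair $(P,Q)$. These three steps give our first result
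(Theorem 1 of Sect. 5):
\begin{itemize}
\item {\bf An equation of the form (\ref{u}) which has one five-phase reduction is integrable. The number five
cannot be lowered.}
\end{itemize}
Thus one reduction replaces the infinite families required by the definition. The argument also
reproves the theorem of \cite{BFT} by hand.

Suppose that $P\ne0$. To each root of $P$ we attach its multiplicity $m$, the order $r$ of the pole of
$Q\,d\lambda/P$ (we put $r=1$ if there is no pole), and the number
$s=m/3+{\rm Res}\,Q\,d\lambda/P$. The collection of the triples $(m,r;s)$ is called the {\it symbol} of the
equation. Our second result is the classification (Theorem 2 of Sect. 6):
\begin{itemize}
\item {\bf Integrable equations which are not linearly degenerate are classified by their symbols. The only
restrictions are $\sum m=6$, $1\le r\le m$ and $\sum s=2$. This gives exactly $48$ families.}
\end{itemize}
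We also determine the stabilizer of each equation in the equivalence group (Theorem 3 of Sect. 6):
\begin{itemize}
\item {\bf The algebra of projective symmetries of such an equation has dimension $\sum(m-r)$.}
\end{itemize}
Examples are given in Sect. 7, and the proof of one auxiliary statement is deferred to the Appendix.

The models use known ingredients. The idea of combining the Gibbons--Tsarev system \cite{GT} with a
hypergeometric system is that of \cite{OS}, and the linear system of Sect. 4.1 is a form of the confluent
hypergeometric system on $Gr(2,6)$ introduced in \cite{KHT}. It is a familiar observation that confluence
produces further integrable systems; see \cite{KK} for the $(1+1)$-dimensional case. What we add is the
five-phase test, the completeness of the list, and the invariants which separate its members.

We work over $\C$: the coefficients are holomorphic in a connected domain $\Omega$, and projective
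transformations may be complex. Real analytic equations are covered through their complexifications. We
do not enumerate real forms.

\section{Hydrodynamic reductions}

We write $f(v,w)$ for the bilinear form with matrix $f_{ij}$, and $f'(\xi;v,w)$, $f''(\xi,\eta;v,w)$ for
its first and second derivatives along constant vectors $\xi,\eta$. Since $f$ is non-degenerate, two
non-proportional null vectors are never orthogonal, and three pairwise non-proportional null vectors are
linearly independent.

In a multi-phase solution one has $\p=\p(R^1,\dots,R^N)$, where the phases satisfy a pair of commuting
diagonal systems of hydrodynamic type with distinct characteristic speeds. The dispersion relation says
that the vectors $\partial_i\p$ are null, and commutativity says that the coordinate net is conjugate
\cite[Sect. 7.4]{BFT}. We take this as the definition.

\medskip

\noindent{\bf Definition.} {\it An $N$-phase reduction is a map $\p(R^1,\dots,R^N)$ into $\Omega$ such that
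the vectors $e_i=\partial_i\p$ are null, pairwise non-proportional, and satisfy
\begin{equation}
\partial_ie_j=\Gamma_{ij}e_i+\Gamma_{ji}e_j,\qquad i\ne j,
\label{conj}
\end{equation}
for some functions $\Gamma_{ij}$.}

\medskip

\noindent There is no summation in (\ref{conj}) or below. The notion is projectively invariant.
Differentiating $f(e_j,e_j)=0$ with respect to $R^i$, we get
\begin{equation}
f'(e_i;e_j,e_j)=-2\Gamma_{ij}f(e_i,e_j).
\label{Gamma}
\end{equation}

\begin{lemma}
There is a universal rational function $\Phi$, regular whenever its last three arguments are pairwise
non-proportional null vectors, such that every reduction satisfies
\begin{equation}
f''(e_i,e_k;e_j,e_j)=\Phi(f,f';e_i,e_k,e_j)
\label{Phi}
\end{equation}
for all distinct $i,j,k$.
\end{lemma}

\pf The vectors $e_i,e_j,e_k$ are independent. The coefficient of $e_i$ in the identity
$\partial_k\partial_ie_j=\partial_i\partial_ke_j$ gives
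\begin{equation}
\partial_k\Gamma_{ij}=\Gamma_{ij}\Gamma_{jk}+\Gamma_{ik}\Gamma_{kj}-\Gamma_{ij}\Gamma_{ik}.
\label{Darboux}
\end{equation}
Differentiation of (\ref{Gamma}) with respect to $R^k$ gives
\begin{align*}
f''(e_i,e_k;e_j,e_j)={}&-f'(\partial_ke_i;e_j,e_j)-2f'(e_i;\partial_ke_j,e_j)-2f(e_i,e_j)\,\partial_k\Gamma_{ij}\\
&-2\Gamma_{ij}\bigl[f'(e_k;e_i,e_j)+f(\partial_ke_i,e_j)+f(e_i,\partial_ke_j)\bigr].
\end{align*}
On the right, eliminate $\partial_ke_i$, $\partial_ke_j$ and $\partial_k\Gamma_{ij}$ by (\ref{conj}) and
(\ref{Darboux}), and then all the $\Gamma$'s by (\ref{Gamma}). The result is $\Phi$. Its only denominators are
the pairwise scalar products of $e_i,e_j,e_k$. \eop

We shall not need the explicit form of $\Phi$. To remove the conformal factor, normalize one non-zero
coefficient of $f$ to $1$. Then $f''$ has $6\cdot5=30$ independent components. Five null vectors give
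$30$ equations (\ref{Phi}): there are five choices of $j$ and six choices of the pair $\{i,k\}$.

\begin{lemma}
Let $e_1,\dots,e_5$ be pairwise non-proportional null vectors. Then the thirty equations (\ref{Phi}) form
a non-singular linear system for the normalized $f''$.
\end{lemma}

\pf Let $\delta(\xi,\eta;v,w)$ solve the homogeneous system. Fix $j$ and put
$b(\xi,\eta)=\delta(\xi,\eta;e_j,e_j)$. The four vectors $e_i$, $i\ne j$, satisfy a linear relation in
which all coefficients are non-zero, and $b(e_i,e_k)=0$ for any two different ones. Pairing the relation
with $e_i$ gives $b(e_i,e_i)=0$ as well, so $b=0$. Hence, for all $\xi$ and $\eta$, the quadratic form
$\delta(\xi,\eta;v,v)$ vanishes at five points of the smooth conic $f(v,v)=0$. It is therefore a multiple of
$f(v,v)$, and the normalization forces this multiple to be zero. \eop

\section{The equivalence group and first order invariants}

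At a point of $\Omega$, parametrize the null cone as ${\bf n}(\lambda)={\bf n}_0+{\bf n}_1\lambda+{\bf n}_2\lambda^2$,
where ${\bf n}_0,{\bf n}_1,{\bf n}_2$ is a basis. Then $f({\bf n}(\lambda),{\bf n}(\mu))=c(\lambda-\mu)^2$ with
$c\ne0$. Put
$$
K(\lambda,\mu)=\frac{1}{2c}\,f'({\bf n}(\mu);{\bf n}(\lambda),{\bf n}(\lambda)).
$$
This polynomial has degree at most $4$ in $\lambda$ and at most $2$ in $\mu$. It does not change when $f$ is
multiplied by a function. We define
\begin{equation}
P(\lambda)=K(\lambda,\lambda),\qquad S(\lambda)=\partial_\mu K|_{\mu=\lambda},\qquad Q=S-\tfrac13P'.
\label{PQ}
\end{equation}
Thus $Q=\frac13(2\partial_\mu K-\partial_\lambda K)|_{\mu=\lambda}$ is, up to a constant, the first transvectant
of $K$, and $\deg Q\le4$.

Any other parametrization is obtained from ${\bf n}$ by a M\"obius substitution and multiplication by a
constant $\kappa$. The first acts on $P$ and $Q$ as on binary forms of degrees $6$ and $4$. The second
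multiplies both by $\kappa$. So the pair $(P,Q)$ is defined up to the action of $SL(2,\C)\times\C^*$. If
$P\ne0$, its six roots and the differential $Q\,d\lambda/P$ are intrinsic objects on the conic of null
directions.

The forms $P$ and $Q$ are the two irreducible components of the tensor $a_{ijk}$ of \cite[Sect. 7.2]{BFT}.
The identity $P\equiv0$ is the condition $a_{(ijk)}=0$, which characterizes linearly degenerate equations
\cite{FM}.

\medskip

\noindent{\bf Example 1.} For the dKP equation at $\p=0$, take ${\bf n}=(1,\lambda,\lambda^2)$. Then $K=-1$, so
$Q=0$ and $P=-1$ has a root of multiplicity six at infinity. For the Boyer--Finley equation at $\p=0$, take
${\bf n}=(1,\lambda^2,\lambda)$. Then $K=-\lambda^2\mu$, so $Q=0$ and $P=-\lambda^3$ has two triple roots.

\begin{lemma}
Let $f$ and $\tilde f$ be conformal structures near $\p$ and $\tilde\p$, with parametrizations ${\bf n}$ and
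$\tilde{\bf n}$ of the null cones at these points. A projective transformation which sends $\p$ to $\tilde\p$,
${\bf n}(\lambda)$ to $\tilde{\bf n}(\lambda)$, and the $1$-jet of the conformal class of $f$ to that of
$\tilde f$, exists if and only if $(P,Q)=(\tilde P,\tilde Q)$. It is then unique.
\end{lemma}

\pf A unique affine transformation sends $\p$ to $\tilde\p$ and ${\bf n}$ to $\tilde{\bf n}$, and it preserves
$K$. So we may assume that $\p=\tilde\p=0$ and ${\bf n}=\tilde{\bf n}$. The remaining freedom is
$\p\mapsto\p/(1+\psi(\p))$, where $\psi$ is a covector. The pull-back by this map changes $f'(\xi;v,v)$ by
$-2\psi(\xi)f(v,v)-2\psi(v)f(\xi,v)$, and therefore
$$
K\ \mapsto\ K-\psi({\bf n}(\lambda))(\lambda-\mu)^2.
$$
Now $K$ and $\tilde K$ give the same pair (\ref{PQ}) if and only if $K-\tilde K=q(\lambda)(\lambda-\mu)^2$ with
$\deg q\le2$. Every such $q$ equals $\psi({\bf n}(\lambda))$ for a unique $\psi$. Finally, $K$ determines each
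quadratic form $f'(\xi;v,v)$ on the null cone, hence up to a multiple of $f(v,v)$. So it determines the
$1$-jet of the conformal class. \eop

The invariants can also be found from reductions. If $e_i=h_i{\bf n}(\lambda_i)$, then (\ref{Gamma}) reads
\begin{equation}
h_jK(\lambda_j,\lambda_i)=-(\lambda_i-\lambda_j)^2\,\Gamma_{ij}.
\label{KG}
\end{equation}

\section{Model equations}

\subsection{Equations associated with six-dimensional algebras}

Let $\A$ be a six-dimensional unital algebra generated by one element. Equivalently, $\A$ is a direct sum of
algebras $\C[\varepsilon]/(\varepsilon^{m_\nu})$ with $\sum m_\nu=6$. Let $\ell$ be a linear functional on $\A$
with $\ell(1)=-2$. The generators $z$ of $\A$, that is, the elements for which $1,z,\dots,z^5$ is a basis, form a
Zariski open and hence connected set $U\subset\A$. For $z\in U$ let
$P_z(\lambda)=\lambda^6+c_1\lambda^5+c_2\lambda^4+\dots$ be the minimal polynomial of $z$, and put
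$$
X(\lambda)=(z-\lambda)^{-1},\qquad V_z={\rm span}\{1,z,z^2\}.
$$
Consider the following linear system for a function $F$ on $U$. Here $DF$ and $D^2F$ are the first and second
differentials, and $a,b$ run over $\A$:
\begin{gather}
D^2F(za,b)-D^2F(a,zb)=\ell(a)DF(b)-\ell(b)DF(a),\label{H1}\\
DF(1)=0,\qquad DF(z)=-F,\qquad DF(z^2)=\ell(z)F.\label{H2}
\end{gather}

\begin{proposition}
For all $\A$ and $\ell$, the solutions of (\ref{H1}), (\ref{H2}) near any $z\in U$ form a four-dimensional space,
with free initial data $F$, $DF(z^3)$, $DF(z^4)$, $DF(z^5)$. They continue analytically along every path in $U$.
\end{proposition}

The proof is given in the Appendix. Let ${\bf F}=(F_0,F_1,F_2,F_3)$ be a basis of solutions, and let
$\pi=(F_0:F_1:F_2:F_3)$ be the corresponding local map $U\to P^3$. In an affine chart, $p^i=F_i/F_0$. By
Proposition 1 and (\ref{H2}), $d\pi$ has rank three and kernel $V_z$. The vector fields $1,z,z^2$ generate the
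M\"obius transformations of $z$, so the local fibres of $\pi$ are the M\"obius orbits.

Since $P_z(z)=0$, we have
$$
P_z(\lambda)X(\lambda)\equiv-\bigl[z^5+(\lambda+c_1)z^4+(\lambda^2+c_1\lambda+c_2)z^3\bigr]\pmod{V_z}.
$$
Therefore ${\bf n}_z(\lambda)=d\pi(P_z(\lambda)X(\lambda))$ parametrizes a non-degenerate quadratic cone. For
$v=\sum v_kz^k$, the vector $d\pi(v)$ lies on this cone when
\begin{equation}
v_3v_5-v_4^2+c_1v_4v_5-c_2v_5^2=0.
\label{cone}
\end{equation}

The cone depends only on the point $\pi(z)$. Indeed, let $g$ be a unimodular M\"obius transformation close to the
identity, with denominator $\omega$. Then $dg$ is multiplication by $\omega(z)^{-2}$, and it maps $V_z$ to
$V_{g(z)}$. Since $\omega(z)^3X(\lambda)\equiv\omega(\lambda)^3X(\lambda)$ modulo $V_z$, we have
$$
(g(z)-g(\lambda))^{-1}=\omega(\lambda)\,\omega(z)X(\lambda)\equiv\omega(\lambda)^4\,dg(X(\lambda))\pmod{V_{g(z)}}.
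$$
As $\pi\circ g=\pi$, this means that
\begin{equation}
{\bf n}_{g(z)}(g(\lambda))\ \ \mbox{is proportional to}\ \ {\bf n}_z(\lambda).
\label{Mob}
\end{equation}
So the cones (\ref{cone}) define a conformal structure on the image of $\pi$. We denote the corresponding
equation (\ref{u}) by $E(\A,\ell)$.

To construct its reductions we use the Gibbons--Tsarev system
\begin{equation}
\partial_j\lambda_i=\frac{w_j}{\lambda_i-\lambda_j},\qquad
\partial_jw_i=-\frac{2w_iw_j}{(\lambda_i-\lambda_j)^2},\qquad i\ne j.
\label{GT}
\end{equation}
This system is in involution for every $N$: the values of $\lambda_i$ and $w_i$ on the $R^i$-axis can be prescribed
arbitrarily, provided that the $\lambda_i(0)$ are distinct. See \cite{GT}, or \cite[Sect. 2]{BFT}, where
$\mu^i=\lambda_i$ and $\partial_ia=-w_i$. Given a solution with $w_i(0)\ne0$, choose $z(0)\in U$ with
$P_{z(0)}(\lambda_i(0))\ne0$ and consider the equations
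\begin{equation}
\partial_iz=w_iX_i,\qquad X_i=X(\lambda_i).
\label{Loewner}
\end{equation}
The identity $X_i-X_j=(\lambda_i-\lambda_j)X_iX_j$ gives $\partial_jX_i=w_j(X_i-X_j)/(\lambda_i-\lambda_j)^2$. Hence
$$
\partial_j(w_iX_i)=-\frac{w_iw_j}{(\lambda_i-\lambda_j)^2}(X_i+X_j).
$$
This is symmetric in $i$ and $j$, so the equations (\ref{Loewner}) are compatible.

Now put $a=X_i$, $b=X_j$ in (\ref{H1}). Since $zX_i=1+\lambda_iX_i$ and $D^2F(1,\cdot)=0$, we get
$$
(\lambda_i-\lambda_j)D^2F(X_i,X_j)=\ell(X_i)DF(X_j)-\ell(X_j)DF(X_i).
$$
By the last two formulae, ${\bf F}(z(R))$ satisfies
\begin{equation}
\partial_i\partial_j{\bf F}=G_{ij}\partial_i{\bf F}+G_{ji}\partial_j{\bf F}
\label{G}
\end{equation}
with
$$
G_{ij}=-w_j\,\frac{1+(\lambda_i-\lambda_j)\ell(X_j)}{(\lambda_i-\lambda_j)^2}.
$$
It follows that $\p=\pi(z(R))$ satisfies (\ref{conj}) with $\Gamma_{ij}=G_{ij}-\partial_j\log F_0$. Its tangent
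vectors $e_i=w_i{\bf n}_z(\lambda_i)/P_z(\lambda_i)$ are null, so it is an $N$-phase reduction.

The $R^i$-axis is mapped to an arbitrary null curve with generic initial direction, because any such curve lifts
uniquely to a solution of $\dot z=wX(\lambda)$. Up to reparametrization a null curve depends on one function of
one variable. Hence $E(\A,\ell)$ is integrable.

The term $\partial_j\log F_0$ does not depend on $\lambda_i$. Therefore (\ref{KG}) gives
$$
K(\lambda,\mu)\equiv P_z(\lambda)\bigl[1+(\mu-\lambda)\ell(X(\lambda))\bigr]\pmod{(\mu-\lambda)^2},
$$
and in the parametrization ${\bf n}_z$ the invariants of $E(\A,\ell)$ are
\begin{equation}
P=P_z,\qquad \frac SP=\ell\bigl((z-\lambda)^{-1}\bigr).
\label{inv}
\end{equation}

\subsection{Linearly degenerate equations}

Let $\Pi$ be a monic quartic, let $\B=\C[z]/(\Pi)$, and put $X(\lambda)=(z-\lambda)^{-1}\in\B$. Identify $P^3$
with the projectivization of $\B$. At a point $[b]$, where $b$ is invertible, the vectors
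$b\,\Pi(\lambda)X(\lambda)$ taken modulo $b$ parametrize a non-degenerate cone, by the same calculation as above.
Denote the resulting equation by $E(\Pi)$.

For arbitrary functions $\lambda_i(R^i)$ and $w_i(R^i)$, the element
$$
{\bf F}=b\,\exp\Bigl(\sum_i\int_0^{R^i}w_iX(\lambda_i)\,dR^i\Bigr)
$$
satisfies $\partial_i{\bf F}=w_iX_i{\bf F}$. It also satisfies (\ref{G}), with $G_{ij}=w_j/(\lambda_i-\lambda_j)$.
Hence $E(\Pi)$ is integrable, and (\ref{KG}) gives $P=0$, $Q=-\Pi$ at every point.

Finally, the linear wave equation has $P=Q=0$, and any sum of null curves with distinct directions is a reduction
of it. By a {\it model} we mean $E(\A,\ell)$, $E(\Pi)$ or the linear equation, or a projective image of one of
these.

\subsection{Realization of first order jets}

\begin{proposition}
(i) Every model is integrable. Through each of its points pass reductions whose tangent vectors
$e_1,\dots,e_N$ are arbitrary generic null vectors.

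\noindent (ii) Every $1$-jet of a non-degenerate conformal structure is the $1$-jet of a model.
\end{proposition}

\pf Part (i) was shown above. For (ii), by Lemma 3 it suffices to realize every orbit of pairs $(P,Q)$. If $P=0$,
then either $Q=0$ or we can make $-Q$ a monic quartic, and Sect. 4.2 applies. If $P\ne0$, make $P$ monic of
degree six. Then $S=Q+P'/3=2\lambda^5+\dots$. Put
$$
\A=\C[z]/(P),\qquad \ell(a(z))=-\sum_{P=0}{\rm Res}\ a(\lambda)\frac{S(\lambda)}{P(\lambda)}\,d\lambda.
$$
The residue theorem gives $\ell(1)=-2$ and $\ell((z-\lambda)^{-1})=S(\lambda)/P(\lambda)$. By (\ref{inv}),
$E(\A,\ell)$ has the invariants $(P,Q)$ at $\pi(z)$. \eop

\section{Integrability from a single reduction}

We first show that four phases do not suffice.

\medskip

\noindent{\bf Example 2.} Let $h$ be any nowhere vanishing function, and consider
$$
u_{xy}=h(u_t)u_{tt}.
$$
Like every equation (\ref{u}), it has two-phase reductions $\p(R^1,R^2)$ through two prescribed null curves. To
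obtain them, solve the Goursat problem for (\ref{conj}) with $\Gamma_{12},\Gamma_{21}$ defined by (\ref{Gamma}).
The vectors $e_j$ remain null because $\partial_i\bigl(f(e_j,e_j)\bigr)=2\Gamma_{ji}f(e_j,e_j)$. The translations
along $(1,0,0)$ and $(0,1,0)$ are null and preserve $f$. So, for generic initial curves,
$$
\p(R^1,R^2)+(R^3,R^4,0)
$$
is a four-phase reduction, and these reductions depend on two arbitrary functions. However, the equation is not
integrable for general $h$, since integrable equations depend on finitely many parameters.

\medskip

Five phases, on the other hand, always suffice.

\begin{theorem}
For an equation of the form (\ref{u}) the following conditions are equivalent:

\noindent (a) it has at least one five-phase reduction;

\noindent (b) it is integrable;

\noindent (c) near each point of $\Omega$ it coincides with a model.

\noindent Moreover, two germs of integrable equations are projectively equivalent if and only if their pairs
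$(P,Q)$ at the base points lie in the same orbit of $SL(2,\C)\times\C^*$. Every orbit occurs.
\end{theorem}

\pf The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) follow from Proposition 2 and the definition. Assume (a).
Fix $\p_0\in\Omega$, and normalize to $1$ a coefficient of $f$ which does not vanish at $\p_0$. Let $J$ be the
manifold of non-degenerate $1$-jets $(f,f')$ normalized in this way. It has dimension $5+15=20$.

By Proposition 2(ii), any point of $J$ is the $1$-jet of a model. By Proposition 2(i) and Lemma 1, the second
derivatives of this model satisfy (\ref{Phi}) for generic triples of null vectors. By continuity they satisfy it
for all pairwise non-proportional null triples. Consequently the non-singular system of Lemma 2 has one and the
same solution, whichever five null vectors are used. Denote this solution by $\Psi(f,f')$. The five vectors can
locally be chosen as holomorphic functions of $f$, so $\Psi$ is holomorphic on $J$.

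By Lemmas 1 and 2, the relation
\begin{equation}
f''=\Psi(f,f')
\label{Psi}
\end{equation}
holds for any conformal structure at any point which lies on a five-phase reduction. In particular, every model
satisfies (\ref{Psi}) identically. The image of the given reduction contains an open set, because $e_1,e_2,e_3$ are
independent. So the given $f$ satisfies (\ref{Psi}) on an open set. The zeros of the normalizing coefficient do not
disconnect $\Omega$, and by analytic continuation $f$ satisfies (\ref{Psi}) near $\p_0$.

Along each straight line through $\p_0$, (\ref{Psi}) is a system of second order ODEs. Hence a solution of
(\ref{Psi}) is determined by its $1$-jet at $\p_0$, and $f$ coincides near $\p_0$ with the model having the same
$1$-jet. This proves (c). The last statement follows from the same uniqueness property, Lemma 3 and
Proposition 2(ii). \eop

\noindent{\bf Remark 1.} The system (\ref{Psi}) consists of the thirty integrability conditions of \cite{BFT}. We
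have just seen that it has a unique solution for each initial value in $J$. This recovers its involutivity and the
dimension $20$ of the moduli space.

\medskip

\noindent{\bf Remark 2.} In \cite{BFT}, integrability is characterized by the existence of three-conjugate null
coordinate systems, that is, three-phase reductions, depending on three arbitrary functions. In fact {\it ten such
systems in general position are enough}. Each of them contributes three equations (\ref{Phi}). The determinant of
the resulting thirty equations is not identically zero as a function of the ten null frames: take the ten triples
formed from five vectors and apply Lemma 2. If the determinant is non-zero at one point, then (\ref{Psi}) holds
near that point, and the proof of Theorem 1 applies.

\section{Classification results}

A projective transformation between two germs of the same equation need not exist, so for the classification one
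has to forget the base point. We say that two equations belong to the same {\it class} if one is obtained from the
other by projective transformations and analytic continuation through non-degenerate points.

Suppose that $P\ne0$ at a point. Let $\nu=1,\dots,k$ label the distinct roots of $P$ on the projective line, and
put
$$
m_\nu={\rm mult}_\nu P,\qquad
r_\nu=\max\Bigl(1,\,-{\rm ord}_\nu\frac{Q\,d\lambda}{P}\Bigr),\qquad
s_\nu=\frac{m_\nu}{3}+{\rm Res}_\nu\frac{Q\,d\lambda}{P}.
$$
At a finite root, $s_\nu$ is the residue of $S/P$. The {\it symbol} is the unordered collection of the triples
$(m_\nu,r_\nu;s_\nu)$. It is a projective invariant, and it satisfies
\begin{equation}
\sum m_\nu=6,\qquad 1\le r_\nu\le m_\nu,\qquad \sum s_\nu=2.
\label{adm}
\end{equation}

\begin{theorem}
For an integrable equation of the form (\ref{u}), either $P\ne0$ at every point or $P=0$ at every point.

\noindent (i) In the first case the symbol is constant. It gives bijections between the classes of such equations,
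the isomorphism classes of pairs $(\A,\ell)$, and the collections satisfying (\ref{adm}). The class with a given
symbol is represented by $E(\A,\ell)$, where
\begin{equation}
\A=\bigoplus_\nu\C[\varepsilon_\nu]/(\varepsilon_\nu^{m_\nu}),\qquad
\ell(1_\nu)=-s_\nu,\qquad
\ell(\varepsilon_\nu^{\,j})=\delta_{j,\,r_\nu-1}\quad(j\ge1),
\label{nf}
\end{equation}
and $1_\nu$ is the unit of the $\nu$-th summand. There are $48$ families, according to the values of the
$(m_\nu,r_\nu)$, and a family with $k$ roots has $k-1$ parameters.

\noindent (ii) In the second case the orbit of $Q$ is constant, and it gives a bijection between the classes and
the orbits of binary quartics.
\end{theorem}

\pf {\it Step 1: classification of pairs.} Let $\A_\nu$ be the local summands of $\A$ and $\mathfrak m_\nu$ their
maximal ideals. Put $m_\nu=\dim\A_\nu$ and $s_\nu=-\ell(1_\nu)$, and let $r_\nu$ be the least $r\ge1$ with
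$\ell(\mathfrak m_\nu^r)=0$. These numbers are invariants of the pair and satisfy (\ref{adm}). We claim that the
pair is isomorphic to (\ref{nf}).

Consider one summand and drop the index. If $r=1$ there is nothing to prove. If $r\ge2$, rescale $\varepsilon$ so
that $\ell(\varepsilon^{r-1})=1$. For $1\le j\le r-2$, the substitution
$\varepsilon\mapsto\varepsilon+\theta\varepsilon^{r-j}$ adds $j\theta$ to $\ell(\varepsilon^j)$ and does not change
$\ell(\varepsilon^i)$ for $i>j$. Applying it for $j=r-2,\dots,1$ in turn, we reach (\ref{nf}).

\medskip

{\it Step 2: the symbol of a model.} A generator has the form $z=\sum(z_\nu1_\nu+\zeta_\nu)$, where the numbers
$z_\nu$ are distinct and $\zeta_\nu$ generates the ideal $\mathfrak m_\nu$. By (\ref{inv}),
$$
P=\prod_\nu(\lambda-z_\nu)^{m_\nu},\qquad
\frac SP=\sum_\nu\Bigl(\frac{s_\nu}{\lambda-z_\nu}
-\sum_{j=1}^{r_\nu-1}\frac{\ell(\zeta_\nu^j)}{(\lambda-z_\nu)^{j+1}}\Bigr),
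$$
and $\ell(\zeta_\nu^{r_\nu-1})\ne0$ if $r_\nu\ge2$. The difference $S/P-Q/P=P'/(3P)$ has only simple poles, with
residues $m_\nu/3$. So the symbol of $E(\A,\ell)$ at every point consists of the numbers defined in Step 1.

\medskip

{\it Step 3: the bijections.} By Theorem 1, Step 2 and Sect. 4.2, the vanishing of $P$ is a locally constant
property of an integrable equation. So is the symbol when $P\ne0$, and so is the orbit of $Q$ when $P=0$. These data
are therefore constant on $\Omega$ and depend only on the class.

Conversely, take two integrable equations with the same symbol. By Theorem 1 and Step 1, they have germs which are
projectively equivalent to the germs of one equation $E(\A,\ell)$ at two points of $U$. Since $U$ is connected,
Proposition 1 shows that these germs belong to the same class. Every collection satisfying (\ref{adm}) is realized
by (\ref{nf}). For $P=0$ the corresponding statements are contained in the last part of Theorem 1.

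\medskip

{\it Step 4: the count.} A family is a multiset of pairs $(m,r)$ with $1\le r\le m$ and $\sum m=6$. The number of
families is the coefficient of $q^6$ in $\prod_{m\ge1}(1-q^m)^{-m}$. It is $48$, as the following table shows. \eop

\begin{center}
\begin{tabular}{l|ccccccccccc}
$(m_\nu)$ & $6$ & $51$ & $42$ & $33$ & $41^2$ & $321$ & $2^3$ & $31^3$ & $2^21^2$ & $21^4$ & $1^6$\\
\hline
families & 6 & 5 & 8 & 6 & 4 & 6 & 4 & 3 & 3 & 2 & 1\\
parameters & 0 & 1 & 1 & 1 & 2 & 2 & 2 & 3 & 3 & 4 & 5
\end{tabular}
\end{center}

The last column is the family of \cite{OS}. The generating function is MacMahon's, so the families are equinumerous
with the plane partitions of $6$. Part (ii) is not new: the five root patterns of a non-zero quartic, together with
$Q=0$, reproduce the list of \cite{FM}.

\medskip

\noindent{\bf Remark 3.} Neither the cone (\ref{cone}) nor the equations (\ref{GT}), (\ref{Loewner}) involve $\ell$.
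Thus all equations with the same multiplicities $m_\nu$ share one conformal structure on the space of generators
modulo M\"obius transformations. They differ only in the flat projective structure on this space.

\medskip

By a projective symmetry we mean an element of the equivalence group, close to the identity, which preserves the
conformal class of $f$.

\begin{theorem}
The local group of projective symmetries of $E(\A,\ell)$ is locally isomorphic to the group $H$ of automorphisms of
$\A$ which preserve $\ell$. Its dimension is $\sum(m_\nu-r_\nu)$.
\end{theorem}

\pf An element $h\in H$ close to the identity preserves (\ref{H1}), (\ref{H2}). Hence $\pi\circ h=\rho(h)\circ\pi$
for a projective transformation $\rho(h)$. It sends ${\bf n}_z(\lambda)$ to ${\bf n}_{hz}(\lambda)$, so it is a
symmetry.

The local homomorphism $\rho$ is injective. If $\rho(h)$ is the identity, then $hz=g(z)$ for a M\"obius
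transformation $g$, and ${\bf n}_{g(z)}={\bf n}_z$. By (\ref{Mob}) $g$ is the identity. So $h$ fixes the generator
$z$ and is trivial.

To prove surjectivity, let $\sigma$ be a symmetry, and write $\sigma(\pi(z))=\pi(\tilde z)$ with $\tilde z$ close
to $z$. By (\ref{Mob}) we can move $\tilde z$ within its fibre so that $\sigma$ sends ${\bf n}_z(\lambda)$ to
$\kappa\,{\bf n}_{\tilde z}(\lambda)$ for a constant $\kappa$. By Lemma 3, the pair $(P,Q)$ at $z$ is $\kappa$ times
the pair at $\tilde z$. Both sextics are monic, so $\kappa=1$ and $P_z=P_{\tilde z}$. Thus $z\mapsto\tilde z$
extends to an automorphism $h$ of $\A$. The elements $X(\lambda)$ span $\A$, so (\ref{inv}) shows that $h$
preserves $\ell$. The uniqueness statement of Lemma 3 gives $\sigma=\rho(h)$.

The automorphism group of $\A$ has dimension $\sum(m_\nu-1)$. By Step 1 above, the orbit of $\ell$ under the
automorphisms preserving each summand consists of all functionals with the same $r_\nu$ and $s_\nu$. This orbit has
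dimension $\sum(r_\nu-1)$, and the formula follows. \eop

In particular, eleven of the $48$ families, those with $r_\nu=m_\nu$ for all $\nu$, have no continuous projective
symmetries. The largest dimension is five, and it occurs only for the dKP equation.

\section{Examples}

\subsection{Symbols of known equations}

To place an integrable equation in the list, it suffices to compute $K$ at one point. The following equations are
taken from \cite[Sect. 4]{BFT}. In the table $K$ is given up to a constant factor.

\begin{center}
\small
\begin{tabular}{l|l|l}
equation & $K(\lambda,\mu)$ & symbol\\
\hline
$u_{xt}-u_xu_{xx}-u_{yy}=0$ & $1$ & $(6,1;2)$\\
$u_{xt}+(\frac12u_x^2-u_y)u_{xx}-u_{yy}=0$ & $\mu$ & $(5,1;1)(1,1;1)$\\
$u_{xy}-e^{u_t}u_{tt}=0$ & $\lambda^2\mu$ & $(3,1;1)^2$\\
$u_{xy}-h(u_t)u_xu_yu_{tt}=0$ & $\lambda^2(1+\frac{h'}{h}\mu+h\mu^2)$ & $(2,1;0)^2(1,1;1)^2$
\end{tabular}
\end{center}

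\noindent The first three lines are computed at $\p=0$. In the last one $h=1/(4\sinh^2(u_t/2))$, $p^1=p^2=1$ and
${\bf n}=(1,h\lambda^2,\lambda)$.

For a family with parameters, consider
$$
a_1u_xu_{yt}+a_2u_yu_{xt}+a_3u_tu_{xy}=0,\qquad a_1+a_2+a_3=1,\quad a_1a_2a_3\ne0.
$$
At $\p=(1,1,1)$ take ${\bf n}=(a_1\lambda(\lambda-1),\,a_2(1-\lambda),\,a_3\lambda)$. Then $K$ is proportional to
$$
\lambda(\lambda-1)\bigl[a_1\mu(\mu-1)+a_2\lambda(\mu-1)+a_3\mu(\lambda-1)\bigr],
$$
and the symbol is $(2,1;1-a_1)(2,1;1-a_2)(2,1;1-a_3)$.

\subsection{The six equations with a sextuple root}

Here we carry out the construction of Sect. 4.1 for $\A=\C[\varepsilon]/(\varepsilon^6)$. As a transversal to the
M\"obius orbits take
$$
z=\varepsilon+\alpha\varepsilon^3+\beta\varepsilon^4+(\tau+\tfrac32\alpha^2)\varepsilon^5.
$$
Then $z_\alpha=z^3$, $z_\beta=z^4$, $z_\tau=z^5$ and $P_z=\lambda^6$, so (\ref{cone}) gives
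$$
f=d\alpha\,d\tau-d\beta^2.
$$
Put $L_j=\ell(z^j)$. By formula (\ref{hess}) of the Appendix, the system (\ref{H1}), (\ref{H2}) becomes
\begin{align*}
F_{\alpha\alpha}&=L_2F_\alpha+L_1F_\beta+F_\tau+(L_4-L_1L_3)F, & F_{\alpha\tau}&=L_2F_\tau-L_1L_5F,\\
F_{\alpha\beta}&=L_2F_\beta+L_1F_\tau+(L_5-L_1L_4)F, & F_{\beta\tau}&=L_3F_\tau-L_5F_\alpha,\\
F_{\beta\beta}&=L_3F_\beta-L_4F_\alpha+L_2F_\tau-L_1L_5F, & F_{\tau\tau}&=L_4F_\tau-L_5F_\beta.
\end{align*}
For the symbol $(6,r;2)$, with $\ell$ as in (\ref{nf}), the homogeneous coordinates $F_0,\dots,F_3$ are as follows.

\begin{center}
\begin{tabular}{c|l}
$r$ & basis of solutions\\
\hline
1 & $1,\ \ \alpha,\ \ \beta,\ \ \tau+\frac12\alpha^2$\\[2pt]
2 & $1,\ \ \alpha,\ \ \beta+\frac12\alpha^2,\ \ \tau+\alpha\beta+\frac12\alpha^2+\frac16\alpha^3$\\[2pt]
3 & $e^\alpha,\ \ 1,\ \ \beta e^\alpha,\ \ (\tau+\alpha+\frac12\beta^2)e^\alpha$\\[2pt]
4 & $e^\beta,\ \ (\tau+\frac12\alpha^2)e^\beta$, and two solutions of $A''(\alpha)+\alpha A(\alpha)=0$\\[2pt]
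5 & $e^{\tau+\alpha^2}$, and three integrals $\int\exp(\beta\xi-\alpha\xi^2-\frac14\xi^4)\,d\xi$\\[2pt]
6 & four integrals $\int\exp(\frac15\xi^5+\alpha\xi^3-\beta\xi^2+(\tau+\frac32\alpha^2)\xi)\,d\xi$
\end{tabular}
\end{center}

\noindent The integrals are taken over independent contours joining the sectors where the integrand decays.
Rewriting $f$ in the coordinates $p^i=F_i/F_0$, we obtain the dKP equation for $r=1$. For $r=2$ we obtain
Dunajski's interpolating equation \cite{D},
$$
u_{xt}-u_{yy}+u_xu_{xy}-(u_x+u_y)u_{xx}=0,
$$
and for $r=3$ the equation
$$
u_{xx}+u_x^2u_{yy}+u_xu_{xt}-u_xu_yu_{xy}=0.
$$
The cases $r=4,5,6$ are parametrized by the Airy, Pearcey and swallowtail integrals. By Theorems 2 and 3, these six
equations are pairwise inequivalent, their symmetry algebras have dimension $6-r$, and there are no other integrable
equations whose sextic is a non-zero sixth power.

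\section{Appendix: proof of Proposition 1}

Let $F$ be a solution and put $\varphi=DF$. Differentiating $DF(1)=0$ gives $D^2F(1,\cdot)=0$. Applying (\ref{H1})
repeatedly, we find
\begin{equation}
D^2F(z^k,b)=\sum_{i+j=k-1}\bigl[\ell(z^i)\varphi(z^jb)-\ell(z^jb)\varphi(z^i)\bigr],\qquad k=0,\dots,5.
\label{hess}
\end{equation}
For any $\varphi\in\A^*$, the right hand side defines a bilinear form $B_\varphi$ on $\A$. So $(F,\varphi)$ is a
parallel section of the linear connection
$$
dF=\varphi,\qquad d\varphi=B_\varphi
$$
on the trivial bundle over $U$ with fibre $\C\oplus\A^*$. The relations (\ref{H2}) define a subbundle $W$ of rank
four, with fibre coordinates $F,\varphi(z^3),\varphi(z^4),\varphi(z^5)$. The proposition follows from three
assertions:

\smallskip

\noindent (1) for $(F,\varphi)\in W$, the form $B_\varphi$ is symmetric and satisfies (\ref{H1});

\noindent (2) the connection preserves $W$;

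\noindent (3) its restriction to $W$ is flat.

\smallskip

Write $\A=\C[\varepsilon]/(M)$, where $M$ is a monic sextic, and identify all these algebras with $\C^6$ by means of
the basis $1,\varepsilon,\dots,\varepsilon^5$. Then (1)--(3) are identities between rational functions of
$(M,z,\ell)$, and these functions are regular wherever $z$ is a generator. It is enough to prove the identities on
a Zariski dense set. We may therefore assume that $M$ has distinct roots, so that $\A=\C^6$ with componentwise
multiplication, and that $\ell(a)=\sum\ell_ia_i$ with $-1<\ell_i<0$ and $\sum\ell_i=-2$.

Put $\Theta=\prod(\xi-z_i)^{\ell_i}$ and $Y=(\xi-z)^{-1}\in\A$. Then $\partial_\xi\Theta=\ell(Y)\Theta$ and
$$
D\Theta(a)=-\ell(aY)\Theta,\qquad D^2\Theta(a,b)=\bigl[\ell(aY)\ell(bY)-\ell(abY^2)\bigr]\Theta.
$$
Using $zY=\xi Y-1$ and $\ell(1)=-2$, we see that $\Theta$ satisfies (\ref{H1}), and that
$$
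D\Theta(1)=-\partial_\xi\Theta,\qquad
D\Theta(z)=-\Theta-\partial_\xi(\xi\Theta),\qquad
D\Theta(z^2)=\ell(z)\Theta-\partial_\xi(\xi^2\Theta).
$$
Hence the integrals $\oint\Theta\,d\xi$ over Pochhammer loops solve (\ref{H1}), (\ref{H2}).

These are the Lauricella integrals of six points. It is classical that, for such exponents, they span a
four-dimensional space of functions; see \cite[\S3]{DM} and \cite[Sect. 2]{OS}. A parallel section is determined by
its value at one point, so the $1$-jets of four independent integrals form a parallel frame of $W$. This proves
(1)--(3). \eop

\end{document}
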